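\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Homotopy types of parametrized arrangements]{On counting the homotopy
types in a parametrized family of arrangements by means of distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P10, 14P25, 03C64, 52C45}

\begin{abstract}
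Let $T\subset\R^{k_1+k_2+\ell}$ be definable in an o-minimal structure over
$\R$, and let $A_1,\ldots,A_n\subset\R^{k_1+k_2}$ be closed sets, each a fiber
of $T$ over a point of $\R^\ell$. Slicing them over $\z\in\R^{k_2}$ gives an
arrangement $\A_\z$ in $\R^{k_1}$. For compact $T$, Basu proved that these
arrangements have at most $C(T)\cdot n^{(k_1+1)k_2}$ stable homotopy types and
at most $C(T)\cdot n^{(k_1+3)k_2}$ homotopy types. We give one short proof of
both theorems. It shows that the smaller bound, whose exponent is optimal,
already holds for homotopy types. The proof replaces each $A_i$ by its
$\eps$-neighborhood and applies Carath\'eodory's theorem to the critical points
of the distance functions.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in discrete and computational geometry concern an arrangement of
$n$ sets of a fixed kind in a space of fixed dimension. When the sets move with
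a few parameters, the topology of the arrangement changes, and one asks how the
number of types that occur grows with $n$. Basu \cite{Basu08} gave singly
exponential bounds for homotopy types and stable homotopy types, valid in every
o-minimal structure over the reals. In this paper we prove his bounds by a short
and elementary argument, and we determine the optimal exponent.

We begin by specifying the sets and the notion of equivalence.

\subsection{O-minimal Structures and Admissible Sets}
\label{subsec:ominimal}
We fix an o-minimal structure over the field $\R$, and \emph{definable} refers
to this structure. We use the following textbook facts.

\begin{enumerate}
\item[(O1)] \emph{Uniform finiteness} \cite[Chapter 3]{Dries}. The number of
connected components of the members of a definable family of sets is bounded.
\item[(O2)] \emph{Definable choice and piecewise smoothness}
\cite[Chapters 6 and 7]{Dries}. If $X\subset\R\times\R^m$ is definable and its
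projection to $\R$ is infinite, then $X$ contains the graph of a $C^1$ map
defined on a non-empty open interval.
\item[(O3)] \emph{Triangulation of a function} \cite[Theorem 4.5]{Coste}. Let
$W$ be compact and definable, let $W_1,\ldots,W_n\subset W$ be closed and
definable, and let $s:W\to\R$ be continuous and definable. Then $W$ has a finite
triangulation in which each $W_i$ is a sub-complex and $s$ is affine on each
simplex.
\end{enumerate}

\begin{definition}[admissible sets]
Let $T\subset\R^{k+\ell}$ be definable. A \emph{$T$-set} in $\R^k$ is a set of
the form $T_\y=\{p\in\R^k\mid(p,\y)\in T\}$ with $\y\in\R^\ell$.
\end{definition}

These are the $(T,\pi_1,\pi_2)$-sets of \cite{Basu08,Basu10}.

\subsection{Diagram Preserving Maps}
An \emph{arrangement} is a list $\A=(A_1,\ldots,A_n)$ of subsets of a Euclidean
space, with $n\geq1$. We write $[n]=\{1,\ldots,n\}$. The following notions are
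those of \cite{Basu08}.

\begin{definition}[homotopy type of an arrangement]
A \emph{diagram preserving map} $f:\A\to\B$ is a continuous map
$\bigcup_iA_i\to\bigcup_iB_i$ with $f(A_i)\subset B_i$ for all $i\in[n]$. We say
that $\A$ and $\B$ have the same \emph{homotopy type}, and write $\A\simeq\B$,
if there are such maps $f:\A\to\B$ and $g:\B\to\A$ for which $g\circ f$ and
$f\circ g$ are homotopic to the identity maps through diagram preserving maps.
They have the same \emph{stable homotopy type} if this holds after all the sets
have been suspended the same number of times.
\end{definition}

Arrangements with the same homotopy type have the same stable homotopy type.
Also, $f$ and $g$ restrict to homotopy equivalences between any union of
intersections of the $A_i$ and the corresponding union of intersections of the
$B_i$.

\subsection{Main Results}
For an arrangement $\A$ in $\R^{k_1+k_2}$ and $\z\in\R^{k_2}$, put
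\[
A_{i,\z}=\{\x\in\R^{k_1}\mid(\x,\z)\in A_i\},\qquad
\A_\z=(A_{1,\z},\ldots,A_{n,\z}).
\]

\begin{theorem}
\label{the:main}
Let $T\subset\R^{k_1+k_2+\ell}$ be definable. There is a constant $C=C(T)$ with
the following property. If $\A$ is an arrangement of $n$ closed $T$-sets in
$\R^{k_1+k_2}$, then the arrangements $\A_\z$, $\z\in\R^{k_2}$, have at most
\[
C\cdot n^{(k_1+1)k_2}
\]
homotopy types, and hence at most that many stable homotopy types.
\end{theorem}

This contains both main theorems of \cite{Basu08} (Theorems 1.8 and 1.9 there).
They assume that $T$ is closed and bounded, and give the exponent $(k_1+1)k_2$
for stable homotopy types and $(k_1+3)k_2$ for homotopy types. The exponent in
Theorem~\ref{the:main} cannot be lowered.

\begin{proposition}
\label{prop:lower}
For $k_1,k_2\geq1$ there is a compact semi-algebraic set $T$ such that, for
every $m\geq1$, some arrangement $\A$ of $(k_1+k_2)m$ $T$-sets has at least
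$m^{(k_1+1)k_2}$ stable homotopy types among its fibers $\A_\z$.
\end{proposition}

\section{Background}

Here we describe the earlier proofs and the sources of the ideas that we use.

\subsection{Homotopy Types of Fibers}
The closest earlier argument is that of Basu and Vorobjov \cite{BV} for
semi-algebraic and semi-Pfaffian sets. They fix finitely many representative
fibers, perturb the defining functions into general position, and count the
components of the complement of a set of critical values, over which Thom's
isotopy lemma applies. In the semi-algebraic case their bound depends on $n$
through the factor $n^{2(k_1+1)k_2}$. Our overall plan is theirs.

An arbitrary definable set does not come with smooth equations to perturb, and
\cite{Basu08} takes a different route. It uses mutually compatible parametrized
triangulations of all small sub-arrangements, and assembles them into thickened
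truncated homotopy co-limits. Two comparison theorems, resting on the
Vietoris--Begle theorem and on theorems of Whitehead type, then recover the
arrangement from a truncated co-limit. The resulting classes of parameters are
counted with the Betti number bounds of \cite{Basu10}. We know of no other proof
in the o-minimal setting. None of these constructions or results is used below.

Theorem 2.7 of \cite{Basu08} extends the bound for homotopy types to Boolean
combinations, using the compact approximation of Gabrielov and Vorobjov
\cite{GV}. The same deduction now gives the smaller exponent.

\begin{corollary}
\label{cor:boolean}
Let $T$ and $\A$ be as in Theorem~\ref{the:main}, and let $S$ be a Boolean
combination of $A_1,\ldots,A_n$. Then the fibers $S_\z\subset\R^{k_1}$,
$\z\in\R^{k_2}$, have at most $C'(T)\cdot n^{(k_1+1)k_2}$ homotopy types.
\end{corollary}

\subsection{Critical Points of Distance Functions}
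What lets us follow the plan of \cite{BV} without smoothness or general position
is the critical point theory of Grove and Shiohama \cite{GS}. In Euclidean
space, a point is critical for the distance to a compact set if it lies in the
convex hull of its nearest points in the set. Away from critical points, a
partition of unity yields a flow that decreases the distance. We adapt this to
several sets and to the fibers of a projection.

Theorem~\ref{the:local} below is related to the stability results of Chazal and
Lieutier \cite{CL} for neighborhoods of one compact set. Lemma~\ref{lem:sard} is
a Sard theorem of the kind proved by Fu \cite{Fu} for distance functions and by
Bolte, Daniilidis, Lewis and Shiota \cite{BDLS} for non-smooth definable
functions. Metric neighborhoods of admissible sets were already used in
\cite{Basu10} to bound Betti numbers. We prove directly the statements that we
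need.

\section{Two Topological Comparison Theorems}
\label{sec:comparison}

In this section $A_1,\ldots,A_n\subset\R^{k_1+k_2}$ are non-empty compact
definable sets. We compare a fiber with its thickening, and then we compare
nearby thickened fibers with each other.

\subsection{Thickenings and Critical Parameters}
Let $d_i(\x,\z)$ be the Euclidean distance from $(\x,\z)$ to $A_i$. For
$\eps>0$ put
\[
A^\eps_{i,\z}=\{\x\in\R^{k_1}\mid d_i(\x,\z)\leq\eps\},\qquad
\A^\eps_\z=(A^\eps_{1,\z},\ldots,A^\eps_{n,\z}).
\]
Thus we thicken in $\R^{k_1+k_2}$ first and take fibers afterwards.

Let $N_i(\x,\z)$ be the projection to $\R^{k_1}$ of the set of points of $A_i$
nearest to $(\x,\z)$. For every $r$, the set
\begin{equation}
\label{eqn:compact}
\{(\x,\z,\x')\mid \x'\in N_i(\x,\z),\ d_i(\x,\z)\leq r\}
\end{equation}
is compact, being a projection of $\{(p,a)\mid a\in A_i,\ |p-a|=d_i(p)\leq r\}$.

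\begin{definition}[critical parameters]
Let $N^\eps(\x,\z)$ be the union of the sets $N_i(\x,\z)$ over those $i$ with
$d_i(\x,\z)=\eps$. We call $\z$ \emph{$\eps$-critical} if
$\x\in\conv N^\eps(\x,\z)$ for some $\x\in\R^{k_1}$.
\end{definition}

The first theorem is the version for arrangements of a standard fact about one
set (compare \cite[Lemma 16.17]{BPR}).

\begin{theorem}
\label{the:thick}
For each $\z$, we have $\A^\eps_\z\simeq\A_\z$ for all sufficiently small
$\eps>0$.
\end{theorem}

\begin{theorem}
\label{the:local}
If $\z_0$ is not $\eps$-critical, then $\A^\eps_\z\simeq\A^\eps_{\z_0}$ for all
$\z$ in a neighborhood of $\z_0$.
\end{theorem}

\subsection{Proofs of Theorems \ref{the:thick} and \ref{the:local}}

\begin{proof}[Proof of Theorem \ref{the:thick}]
Let $W_i=\{(\x,s)\mid d_i(\x,\z)\leq s\leq1\}$. Apply (O3) to $W=\bigcup_iW_i$
and the coordinate function $s$. Let $\eps\in(0,1)$ be smaller than every
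positive value of $s$ at a vertex, and consider the arrangement
$\mathcal W=(W_i\cap\{s\leq\eps\})_{i\in[n]}$.

Raising $s$ linearly to $\eps$, with $\x$ fixed, is a diagram preserving
deformation retraction of $\mathcal W$ onto $\A^\eps_\z\times\{\eps\}$.

On the other hand, a point $w\in W$ with $s(w)\leq\eps$ has a positive
barycentric coordinate at some vertex where $s=0$. Define $\rho(w)$ by setting
to zero its coordinates at the vertices where $s>0$ and rescaling the others to
have sum $1$. The map $\rho$ is a continuous retraction onto $W\cap\{s=0\}$. The
segment from $w$ to $\rho(w)$ lies in every sub-complex containing $w$, and $s$
does not increase along it. These segments give a diagram preserving deformation
retraction of $\mathcal W$ onto $\A_\z\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:local}]
For each $\x$, the compact convex set $\conv N^\eps(\x,\z_0)$ does not contain
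$\x$. Hence some $v\in\R^{k_1}$ satisfies $\langle v,\x'-\x\rangle>0$ for all
$\x'\in N^\eps(\x,\z_0)$. By compactness of \eqref{eqn:compact}, the points $\x$
at which a given $v$ fails this condition form a compact set. So a vector that
works at $\x$ also works near $\x$, and $v=0$ works outside a compact set. The
condition is convex in $v$, so a partition of unity gives a smooth, compactly
supported vector field $V$ on $\R^{k_1}$ that satisfies it at every $\x$. By
compactness of \eqref{eqn:compact} again, there is $\eta>0$ such that, for all
$i$,
\begin{equation}
\label{eqn:inward}
\langle V(\x),\x'-\x\rangle>0\quad\text{if}\quad
\x'\in N_i(\x,\z),\ \ |d_i(\x,\z)-\eps|<\eta,\ \ |\z-\z_0|<\eta.
\end{equation}

Let $\phi_t$ be the flow of $V$. We claim that, for $|\z-\z_0|<\eta$,
\begin{equation}
\label{eqn:flow}
d_i(\phi_t(\x),\z)<\eps\quad\text{for all $\x\in A^\eps_{i,\z}$ and $t>0$.}
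\end{equation}
Put $u(t)=d_i(\phi_t(\x),\z)$. Suppose that $|u(t_0)-\eps|<\eta$, and let $a$ be
a point of $A_i$ nearest to $(\phi_{t_0}(\x),\z)$. Then
$u(t)^2\leq|(\phi_t(\x),\z)-a|^2$, with equality at $t_0$, and the right side has
negative derivative at $t_0$ by \eqref{eqn:inward}. Thus $u(t)<u(t_0)$ for all
$t$ slightly larger than $t_0$. Since $u(0)\leq\eps$, we get $u(t)<\eps$ for all
small $t>0$. If $u$ later returned to $\eps$, then before doing so it would take
some value in $(\eps-\eta,\eps)$ for a last time, and would exceed that value
immediately afterwards. We have just excluded this, so \eqref{eqn:flow} holds.

The sets $\{d_i\leq\eps\}$ are compact, so the condition
\[
d_i(\phi_1(\x),\z_2)<\eps\quad\text{for all $i\in[n]$ and $\x\in A^\eps_{i,\z_1}$}
\]
is open in $(\z_1,\z_2)$. It holds at $(\z_0,\z_0)$ by \eqref{eqn:flow}. Hence,
for $\z$ near $\z_0$, the map $\phi_1$ restricts to diagram preserving maps
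$\A^\eps_\z\to\A^\eps_{\z_0}$ and $\A^\eps_{\z_0}\to\A^\eps_\z$. Both composites
are restrictions of $\phi_2$. The maps $\phi_t$, $0\leq t\leq2$, join them to
the identity and are diagram preserving by \eqref{eqn:flow}.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Summary of the Argument}
Given finitely many parameters, we choose one $\eps$ for which none of them is
critical and thickening changes none of their homotopy types. By
Carath\'eodory's theorem, the critical parameters form a union of $n^{k_1+1}$
members of a fixed definable family. The complement of this union has
$O(n^{(k_1+1)k_2})$ components, and the thickened fibers have a single homotopy
type over each component.

\subsection{The Set of Critical Parameters}
We keep the setting of Section~\ref{sec:comparison}. For
$\ii=(i_0,\ldots,i_{k_1})\in[n]^{k_1+1}$, let $D^\eps_\ii$ be the set of all $\z$
for which there are $\x,\x_0,\ldots,\x_{k_1}\in\R^{k_1}$ with
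\begin{equation}
\label{eqn:witness}
\x\in\conv\{\x_0,\ldots,\x_{k_1}\},\qquad
\x_j\in N_{i_j}(\x,\z)\ \text{ and }\ d_{i_j}(\x,\z)=\eps\ \text{ for all $j$.}
\end{equation}
This set is compact, because the sets \eqref{eqn:compact} are. Carath\'eodory's
theorem says that a point in the convex hull of a subset of $\R^{k_1}$ is a
convex combination of $k_1+1$ points of that subset, repetitions allowed.
Therefore
\begin{equation}
\label{eqn:union}
\{\z\mid\z\text{ is $\eps$-critical}\}=\bigcup_{\ii\in[n]^{k_1+1}}D^\eps_\ii.
\end{equation}

\begin{lemma}
\label{lem:sard}
Each $\z$ is $\eps$-critical for only finitely many $\eps>0$.
\end{lemma}

\begin{proof}
Otherwise there is an $\ii$ such that $\z\in D^\eps_\ii$ for infinitely many
$\eps$. By (O2), on some interval of positive $\eps$ we can choose $p=(\x,\z)$,
and points $a_j=(\x_j,\z_j)$ of $A_{i_j}$ nearest to $p$, as $C^1$ functions of
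$\eps$ satisfying \eqref{eqn:witness}. The function
$t\mapsto|p(\eps)-a_j(t)|^2$ has a minimum at $t=\eps$, so
$\langle p-a_j,\dot a_j\rangle=0$. Since $\z$ is constant, differentiating
$|p-a_j|^2=\eps^2$ gives
\[
\eps=\langle p-a_j,\dot p\rangle=\langle\x-\x_j,\dot{\x}\rangle
\qquad(0\leq j\leq k_1).
\]
Some convex combination of the vectors $\x-\x_j$ is zero. Hence $\eps=0$, a
contradiction.
\end{proof}

\subsection{Counting Connected Components}
The next bound is essentially the case of the zeroth Betti number in
\cite{Basu10}. We include a direct proof, which follows the classical
perturbation argument for sign patterns of polynomials (see \cite{Warren,BPR}).

\begin{lemma}
\label{lem:count}
For every definable $D\subset\R^{k+m}$ there is a constant $C$ such that the
complement of a union of $q\geq1$ closed $D$-sets $D_1,\ldots,D_q\subset\R^k$
has at most $C\cdot q^k$ connected components.
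\end{lemma}

\begin{proof}
Let $g_j=\min(1,\dist(\cdot,D_j))$, with $g_j=1$ if $D_j$ is empty. For positive
numbers $\delta_1,\ldots,\delta_q$ and $J\subset[q]$, define subsets of $\R^k$ by
\[
P=\{g_j\geq\delta_j\text{ for all }j\in[q]\},\qquad
L_J=\{g_j=\delta_j\text{ for all }j\in J\}.
\]
The complement of $\bigcup_jD_j$ has finitely many components, so $P$ meets all
of them once the $\delta_j$ are small. If $\#J>k$, the image of the Lipschitz
map $(g_j)_{j\in J}:\R^k\to\R^J$ has measure zero. So we may also arrange that
$L_J=\emptyset$ whenever $\#J>k$.

Let $U$ be a component of the complement. It is open, and $U\cap P$ is closed,
being $P$ with the other components removed. Choose a maximal $J$, possibly
empty, such that $L_J$ meets $U\cap P$. By maximality,
\[
L_J\cap U\cap P=L_J\cap U\cap\{g_j>\delta_j\text{ for all }j\notin J\}.
\]
This non-empty set is both closed and open in $L_J$, so $U$ contains a component
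of $L_J$. There are at most $(q+1)^k$ sets $J$ with $\#J\leq k$. By (O1), the
number of components of each such $L_J$ is bounded in terms of $D$ alone.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $A_i=T_{\y_i}$, and let $Z\subset\R^{k_2}$ be a finite set such that the
arrangements $\A_\z$, $\z\in Z$, have pairwise different homotopy types. It
suffices to bound $\#Z$.

Suppose first that the $A_i$ are compact, as they are in \cite{Basu08}. Empty
sets have no effect on the number of types, so we may assume that there are
none. By Theorem~\ref{the:thick} and Lemma~\ref{lem:sard}, there is an $\eps>0$
such that every $\z\in Z$ satisfies $\A^\eps_\z\simeq\A_\z$ and is not
$\eps$-critical. By Theorem~\ref{the:local}, the homotopy type of $\A^\eps_\z$ is
constant on each component of the complement of \eqref{eqn:union}. So the points
of $Z$ lie in different components of this complement.

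Condition \eqref{eqn:witness} defines $D^\eps_\ii$ by a first order formula that
depends only on $T$, with parameters $\eps,\y_{i_0},\ldots,\y_{i_{k_1}}$. Thus
the $n^{k_1+1}$ compact sets $D^\eps_\ii\subset\R^{k_2}$ are $D$-sets for a
definable set $D$ depending only on $T$. Lemma~\ref{lem:count} now gives
\[
\#Z\leq C\cdot\bigl(n^{k_1+1}\bigr)^{k_2}.
\]

If the $A_i$ are merely closed, we truncate them. By Hardt's triviality theorem
\cite[Chapter 9]{Dries}, for all large $R$ and each $\z\in Z$ there is a
homeomorphism $\{|\x|\geq R\}\cong F\times[R,\infty)$ that turns $|\x|$ into the
second coordinate and each $A_{i,\z}\cap\{|\x|\geq R\}$ into a product
$F_i\times[R,\infty)$. Contracting $[R,\infty)$ to $R$ shows that intersecting
$\A_\z$ with the ball $\{|\x|\leq R\}$ preserves its homotopy type. Take such an
$R$ with $R\geq|\z|$ for all $\z\in Z$. The compact sets
$A_i\cap\{|\x|\leq R,\ |\z|\leq R\}$ belong to a definable family, with
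parameters $(\y,R)$, that depends only on $T$. The first case applies to them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use expansions in base $m$, as in an example of \cite{BV}. Let $T$ be the set
of all $(p,a,b)\in[0,1]^{k_1+k_2}\times[-1,1]^{k_1+k_2}\times[-1,1]$ with
$\langle a,p\rangle=b$. Let $\A$ consist of the following subsets of the unit
cube, for $r\in[k_1]$, $j\in[k_2]$ and $c\in\{0,\ldots,m-1\}$:
\[
X_{r,c}=\{x_r=c\,m^{-r}\},\qquad
Y_{j,c}=\{z_j-x_1-\cdots-x_{k_1}=c\,m^{-k_1-1}\}.
\]
Consider the $m^{(k_1+1)k_2}$ points $\z\in[0,1)^{k_2}$ whose coordinates are
multiples of $m^{-k_1-1}$. The intersection of the fibers over $\z$ of
$X_{1,c_1},\ldots,X_{k_1,c_{k_1}},Y_{j,c_{k_1+1}}$ is a point if
$z_j=\sum_{r=1}^{k_1+1}c_rm^{-r}$, and is empty otherwise. The iterated
suspensions of a point are contractible and those of the empty set are not. So
the stable homotopy type of $\A_\z$ determines every $z_j$.
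\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boolean}]
Let $h_i=\min(1,\dist(\cdot,A_i))$, with $h_i=1$ if $A_i$ is empty. Then $S$ is a
union of sets $\{h_i=0\ (i\in I),\ h_i>0\ (i\notin I)\}$, over some collection
$\Sigma$ of subsets $I\subset[n]$. Put
\[
S'=\bigcup_{j=0}^{k_1+1}\ \bigcup_{I\in\Sigma}
\{h_i\leq\eps_j\ (i\in I),\ \ h_i\geq\delta_j\ (i\notin I),\ \
|\x|^2\leq1/\delta_j\}.
\]
For fixed $\z$, the theorem of Gabrielov and Vorobjov
\cite[Lemma 1.9 and Theorem 1.10(ii)]{GV}, applied to the continuous definable
functions $h_i(\cdot,\z)$, states that $S'_\z$ is homotopy equivalent to $S_\z$
for
\[
0<\eps_0\ll\delta_0\ll\cdots\ll\eps_{k_1+1}\ll\delta_{k_1+1}\ll1,
\]
that is, when each number is small enough in terms of those to its right. (An
$I$ that contributes nothing to $S_\z$ contributes nothing to $S'_\z$, by
compactness.) Given a finite set $Z$ of parameters, one choice of these numbers
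serves for all $\z\in Z$.

Now $S'$ is a union of intersections of the $(k_1+2)(2n+1)$ closed sets
$\{h_i\leq\eps_j\}$, $\{h_i\geq\delta_j\}$ and $\{|\x|^2\leq1/\delta_j\}$, which
belong to a definable family depending only on $T$. By Theorem~\ref{the:main},
the sets $S'_\z$, and hence the sets $S_\z$ with $\z\in Z$, have at most
$C'(T)\cdot n^{(k_1+1)k_2}$ homotopy types. This bound does not depend on $Z$.
\end{proof}

\end{document}
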